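\documentclass[10pt, letterpaper]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\pslz}{\mathrm{PSL}_2(\Z)}
\newcommand{\pslr}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\tr}{\operatorname{tr}}

\title{Trace sets of finite index subgroups of arithmetic Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an arithmetic Fuchsian group which is torsion-free or not cocompact shares its trace set with an infinite descending chain of finite index subgroups. Thus every arithmetic hyperbolic surface, closed or cusped, congruence or not, has infinitely many finite covers with the same length set. We also determine which cofinite sets of non-negative integers are trace sets of finite index subgroups of the modular group. The set $\{2,3,4,\ldots\}$ is one of them, which answers a question of Lakeland.
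\end{abstract}

\section{Introduction}

The length spectrum of a closed hyperbolic surface determines its area, so it distinguishes the surface from each of its non-trivial covers. The \emph{length set}, which lists the lengths of all closed geodesics (iterates included) without multiplicity, retains much less information. Leininger, McReynolds, Neumann and Reid \cite{LMNR} showed that every closed hyperbolic manifold has pairs of covers with equal length sets and arbitrarily large volume ratio. Those covers are built for the purpose, and the result does not say whether a \emph{given} surface shares its length set with another.

A hyperbolic element of $\pslr$ with translation length $\ell$ has trace $\pm2\cosh(\ell/2)$, so this is a question about trace sets of Fuchsian groups. Schmutz \cite{Schmutz} found infinitely many groups with the trace set of certain principal congruence subgroups. Lakeland \cite{Lakeland} proved that $\pslz$, $\Gamma_0(n)$, $\Gamma(n)$ and the normalizers of $\Gamma_0(p)$, $p$ prime, each have infinitely many finite index subgroups with the same trace set, and he proved the same for the Bianchi groups. His Fuchsian argument writes the trace set as a finite union of arithmetic progressions, each produced by a parabolic element. He asked what happens for other congruence groups and for non-congruence groups. For a general finite index subgroup of $\pslz$, the trace set is known up to a set of density zero, by work of Kontorovich and Zhang \cite{KZ}. In a cocompact group there are no parabolics to use.

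In Section \ref{fuchsian} we prove the following, without having to determine the trace set.

\begin{theorem}\label{main}
Let $\Gamma<\pslr$ be an arithmetic Fuchsian group which is torsion-free or not cocompact. Then there is an infinite, strictly descending chain of finite index subgroups of $\Gamma$, all with trace set $\tr(\Gamma)$.
\end{theorem}

\begin{cor}
Every arithmetic hyperbolic surface $M$, closed or cusped, has an infinite tower of finite covers with the same length set as $M$. In particular, no such surface is determined by its length set.
\end{cor}

The proof has two parts. For a torsion-free lattice $\Gamma$ and any finite index normal subgroup $N$, we find a proper finite index subgroup which contains a conjugate of every element outside $N$. This step uses a construction of Malestein and Putman \cite{MP}, simplified and extended by Klukowski \cite{Klukowski}, which was devised to study the homology of covers. When $\Gamma$ is arithmetic, we then use its commensurator to choose $N$ so that every trace occurs outside $N$. Elliptic elements need an additional argument, which uses the cusps.

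Lakeland also asked whether $\{2,3,4,\ldots\}$ is the trace set of a finite index subgroup of $\pslz$, and observed that finitely many progressions cannot produce it. In Section \ref{modular} we answer this question for every cofinite subset of $\N_0=\{0,1,2,\ldots\}$. For $t\geq3$, put $t_0=2$, $t_1=t$ and $t_{k+1}=t\,t_k-t_{k-1}$. Then $t_k$ is the trace of the $k$th power of a matrix of trace $t$.

\begin{theorem}\label{cofinite}
Let $\mathcal T\subset\N_0$ have finite complement. Then $\mathcal T$ is the trace set of a finite index subgroup of $\pslz$ if and only if $2\in\mathcal T$ and $t_k\in\mathcal T$ whenever $3\le t\in\mathcal T$ and $k\geq1$. In that case it is the trace set of infinitely many such subgroups.
\end{theorem}

For example, $\{2\}\cup\{m,m+1,\ldots\}$ is such a trace set for every $m\geq3$, and so is $\N_0\setminus\{3\}$.

Theorem \ref{main} does not cover cocompact groups with torsion, and we prove nothing new about Kleinian groups. The obstacles are described at the end of Section \ref{fuchsian}.

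\section{Preliminaries}\label{prelims}

As in \cite{Lakeland}, the \emph{trace set} of a Fuchsian group $\Gamma$ is $\tr(\Gamma)=\{|\tr\gamma| : 1\neq\gamma\in\Gamma\}$. We write
\[ S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix}. \]
The commensurator of an arithmetic Fuchsian group is dense in $\pslr$. A non-cocompact arithmetic group can be conjugated so that it lies in $\mathrm{PGL}_2^+(\Q)$ and is commensurable with $\pslz$; see \cite{MR}.

A cofinite, non-cocompact Fuchsian group $\Gamma$ is a free product of finitely many cyclic groups. Every element of finite order in its profinite completion $\widehat\Gamma$ is therefore conjugate to an element of $\Gamma$ \cite{HR}. The consistently oriented loops around the cusps satisfy only one linear relation in $H_1(\Gamma;\Q)$, namely that their sum is zero.

We use two separability theorems. First, a finitely generated Fuchsian group is LERF: each finitely generated subgroup is an intersection of finite index subgroups \cite{Scott}. Second, if an element of a closed hyperbolic surface group is not conjugate into a given finitely generated subgroup, then this remains so in some finite quotient. The latter is a special case of \cite[Corollary 9]{RZ}.

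Our subgroups will be point stabilizers. If a group acts transitively on a set, then a point stabilizer contains a conjugate of $\gamma$ exactly when $\gamma$ has a fixed point. An affine map has a fixed point if its linear part fixes no non-zero vector. A finite group of affine maps over $\F_\ell$, of order prime to $\ell$, fixes the barycenter of any orbit. The use of affine actions to confine the fixed point free elements to a normal subgroup comes from the theory of Frobenius--Wielandt groups; see \cite{BCGS}.

Given a commutative ring $A$ and a homomorphism $\psi:G\to A^\times$, a \emph{cocycle} for $\psi$ is a map $c:G\to A$ with $c(gh)=c(g)+\psi(g)c(h)$. Equivalently, $g\cdot a=\psi(g)a+c(g)$ defines an action of $G$ on $A$. The class of $c$ in $H^1$ vanishes exactly when this action has a global fixed point. On a free product, a cocycle may be chosen independently on each factor.

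\section{Fuchsian groups}\label{fuchsian}

We begin with a result that does not require arithmeticity.

\begin{theorem}\label{general}
Let $\Gamma$ be a cofinite Fuchsian group. Let $N\leq\Lambda$ be finite index normal subgroups of $\Gamma$, with $\Lambda$ torsion-free, and let $m=[\Gamma:\Lambda]$. Then $\Gamma$ has a proper finite index subgroup which contains a conjugate of every element of finite order, and of every $x\in\Gamma$ with $x^m\notin N$.
\end{theorem}

We need two lemmas. The first is close to an observation in \cite{Klukowski}. The second is due to Malestein and Putman \cite[Proposition 2.3]{MP}, and we include the proof by the Magnus embedding, as in \cite{Klukowski}.

\begin{lemma}\label{power}
Let $\Lambda$ be a torsion-free cofinite Fuchsian group and $N$ a finite index normal subgroup. If $x\in\Lambda$ has order $k$ modulo $N$, then $x^k$ is non-zero in $H_1(N;\F_p)$ for every prime $p\mid k$.
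\end{lemma}

\begin{proof}
The group $\langle x,N\rangle$ has free abelianization. So its map to $\Z/k$, with kernel $N$ and $x\mapsto1$, lifts to a homomorphism $f$ to $\Z$. Then $f/k$ is a homomorphism $N\to\Z$, and its value on $x^k$ is $f(x)\equiv1 \pmod k$.
\end{proof}

\begin{lemma}\label{magnus}
Let $\Phi$ be a free group of finite rank and $p$ a prime. There are a finite $p$-group $P$, a subgroup $Z\leq P$, and homomorphisms $\rho:\Phi\to P$ and $\lambda:Z\to\Z/p$, with the following property. If $y\in\Phi$ is non-zero in $H_1(\Phi;\F_p)$, then some power of $\rho(y)$ lies in $Z\setminus\ker\lambda$.
\end{lemma}

\begin{proof}
Let $r$ be the rank, and let $n\geq r$ be a power of $p$. Take the free associative $\F_p$-algebra on $X_1,\ldots,X_r$ modulo the monomials of degree greater than $n$, and let $J$ be the ideal generated by the $X_i$. Put $P=1+J$ and $Z=1+J^n$, so that $Z$ is isomorphic to the additive group $J^n$. Let $\rho$ send the $i$th generator to $1+X_i$. If $y$ has homology class $v=(v_i)$, then $\rho(y)\equiv1+\sum v_iX_i$ modulo $J^2$. Hence $\rho(y)^n=1+(\sum v_iX_i)^n$.

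Restricting the norm form of $\F_{p^n}/\F_p$ to an $r$-dimensional subspace gives a homogeneous polynomial $f$ of degree $n$ with no non-trivial zero in $\F_p^r$. For each monomial of $f$, choose one word in the $X_i$ with the same exponents, and let $\lambda$ send that word to the coefficient of the monomial. Let $\lambda$ send all other words of length $n$ to $0$. Then $\lambda(\rho(y)^n)=f(v)$.
\end{proof}

The next statement is essentially in \cite{Klukowski} when $\Lambda/N$ is solvable, and of odd order in the closed case. We need it for all finite quotients.

\begin{prop}\label{character}
Let $\Lambda$ be a torsion-free cofinite Fuchsian group and $N$ a finite index normal subgroup. There are a finite index subgroup $\Lambda'\leq\Lambda$ and a homomorphism $\phi:\Lambda'\to\Z/d$, for some $d$, such that every element of $\Lambda\setminus N$ has a power in $\Lambda'\setminus\ker\phi$.
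\end{prop}

\begin{proof}
Let $N'=[N,N]N^2$ and $q=[\Lambda:N']$. By Lemma \ref{power}, an element of even order $k$ modulo $N$ has order $2k$ modulo $N'$. Therefore each $x\in\Lambda\setminus N$ has a power whose order modulo $N'$ is a prime power at least $3$. For each prime $p\mid q$, set
\[ \mathcal V_p=\{[y^k]\in H_1(N';\F_p) : y\in\Lambda \text{ has order } k\geq3 \text{ modulo } N',\ k \text{ a power of } p\}. \]
By Lemma \ref{power}, $0\notin\mathcal V_p$. We claim that there is a homomorphism $\pi_p$ from $N'$ to a free group of finite rank which kills no element of $\mathcal V_p$ in mod $p$ homology. If $\Lambda$ is free, the identity will do.

Otherwise $N'$ is a closed surface group of genus $g>q$, and $q\geq16$. Let $y$ have order $k$ as above, and let $\sigma$ denote its action on $H_1(N';\F_p)$ by conjugation. For $\nu\in N'$ we have
\[ [(\nu y)^k]=[y^k]+(1+\sigma+\cdots+\sigma^{k-1})[\nu]=[y^k]+(\sigma-1)^{k-1}[\nu]. \]
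Since $(\sigma-1)^k=0$, the rank of $(\sigma-1)^{k-1}$ is the number of Jordan blocks of size $k$, which is at most $2g/3$. Summing over the cosets of $N'$ gives $|\mathcal V_p|\leq q\,p^{2g/3}$.

A uniformly random Lagrangian subspace of $H_1(N';\F_p)$ contains a given non-zero vector with probability $(p^g-1)/(p^{2g}-1)<p^{-g}$. As $q\,p^{-g/3}<q\,2^{-q/3}<1$, some Lagrangian misses $\mathcal V_p$. The standard surjection of $N'$ onto a free group of rank $g$ has Lagrangian kernel in mod $p$ homology. The mapping class group surjects onto $\mathrm{Sp}_{2g}(\F_p)$, which is transitive on Lagrangians, so we may precompose with an automorphism to make this kernel miss $\mathcal V_p$. This proves the claim.

Apply Lemma \ref{magnus} to the target of each $\pi_p$, obtaining $P_p,Z_p,\rho_p,\lambda_p$. Define
\[ \Lambda'=\bigcap_{p\mid q}(\rho_p\pi_p)^{-1}(Z_p),\qquad \phi=(\lambda_p\rho_p\pi_p)_p:\Lambda'\to\prod_{p\mid q}\Z/p. \]
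Each $x\in\Lambda\setminus N$ has a power in $N'$ whose class lies in some $\mathcal V_p$. So it has a power $z\in N'$ with $\rho_p\pi_p(z)\in Z_p\setminus\ker\lambda_p$. Raising $z$ to the exponent $\prod_{p'\neq p}|P_{p'}|$, which is prime to $p$, gives an element of $\Lambda'\setminus\ker\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Take $\Lambda'$, $d$ and $\phi$ from Proposition \ref{character}. Choose a prime $\ell\equiv1\pmod d$ with $\ell>[\Gamma:\Lambda']$, and regard $\phi$ as a character $\Lambda'\to\F_\ell^\times$. The Euler characteristic of $\Lambda'$ is negative, so its first cohomology with coefficients in $\phi$ is non-zero. Let $c$ be a cocycle with non-zero class. The group $\Gamma$ acts by right translation on
\[ \Omega=\{f:\Gamma\to\F_\ell \mid f(yg)=\phi(y)f(g)+c(y) \text{ for all } y\in\Lambda',\ g\in\Gamma\}. \]
This is a finite affine space over the vector space $V$ defined by the same equations with $c=0$. A global fixed point would be a constant function, and its value would be fixed by the action of $\Lambda'$ on $\F_\ell$. So there is none.

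Suppose that $x^m\notin N$ and that $x$ fixes $f\in V$. For any $g\in\Gamma$, the element $gx^mg^{-1}$ lies in $\Lambda\setminus N$, so some $y=gx^kg^{-1}$ lies in $\Lambda'\setminus\ker\phi$. Then
\[ f(g)=f(gx^k)=f(yg)=\phi(y)f(g), \]
and $f(g)=0$. Thus $x$ fixes no non-zero vector of $V$.

The image of $\Gamma$ in $\mathrm{GL}(V)$ lies in the wreath product of $\Z/d$ with the symmetric group of degree $[\Gamma:\Lambda']$, so its order is prime to $\ell$. Hence $V$ is a direct sum of irreducible submodules $V_i$, and $\Omega$ is a product of affine $\Gamma$-spaces $\Omega_i$ over the $V_i$. Fix $i$ such that $\Omega_i$ has no global fixed point. The translations in the image of $\Gamma$ form a submodule of $V_i$. This submodule is non-zero, for otherwise the image would have order prime to $\ell$ and would fix a point. So it is all of $V_i$, and $\Gamma$ is transitive on $\Omega_i$.

Every $x$ with $x^m\notin N$ has a fixed point in $\Omega_i$. So does every element of finite order, since its order is at most $m<\ell$. A point stabilizer is the required subgroup.
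\end{proof}

Arithmeticity enters through the following lemma.

\begin{lemma}\label{escape}
An arithmetic Fuchsian group $\Gamma$ has a finite index normal subgroup $N_*$ such that every non-trivial element of $\Gamma$ is conjugate in $\pslr$ to an element of $\Gamma\setminus N_*$.
\end{lemma}

\begin{proof}
Areas of hyperbolic orbifolds are bounded below, so $\Gamma$ has bounded index in the discrete groups which contain it. Since the commensurator is not discrete, it has a finite symmetric subset $\Sigma$ generating a non-discrete group $D\supset\Gamma$. The Lie algebra of the closure of $D$ is non-zero and invariant under $\Gamma$, so $D$ is dense in $\pslr$. Let $N_*$ be the normal core in $\Gamma$ of $\Gamma\cap\bigcap_{s\in\Sigma}s^{-1}\Gamma s$.

Let $1\neq\gamma\in\Gamma$, and let $\mathcal C$ be the set of those $D$-conjugates of $\gamma$ which lie in $\Gamma$. Suppose that $\mathcal C\subset N_*$. Then $s\mathcal Cs^{-1}\subset\Gamma$, and hence $s\mathcal Cs^{-1}\subset\mathcal C$, for every $s\in\Sigma$. So every $D$-conjugate of $\gamma$ lies in $\Gamma$. By density, the closed set $\Gamma$ contains the whole $\pslr$-conjugacy class of $\gamma$. That class is connected and is not a point, which contradicts discreteness.
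\end{proof}

To deal with torsion, we will realize the traces in a progression by letting the cusp vary, so that the exponent of the parabolic stays prime to a fixed $p$.

\begin{lemma}\label{cusps}
Let $A_1,\ldots,A_r$ be integer $2\times2$ matrices whose characteristic polynomials are irreducible over $\Q$, and let $c_i\neq 0$ be the lower left entry of $A_i$. There are infinitely many primes $p$ with the following property. For every $i$ and every non-zero integer $a$, there are a conjugate $U$ of $T$ in $\mathrm{SL}_2(\Z)$ and an integer $j$ prime to $p$ such that
\[ \tr(U^{wj}A_i)=\tr A_i+wc_ia\qquad\text{for all } w\in\Z. \]
\end{lemma}

\begin{proof}
Take any $p$ which splits completely in the ring class fields of the orders $\Z[A_i]$ and divides none of their discriminants and none of the $c_i$. Fix $A=A_i$ and $c=c_i$. By the choice of $p$, there is $s=\alpha+\beta A\in\Z[A]$ with $\det s=\pm p$.

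For a primitive column vector $\xi=(x,y)$, the matrix
\[ U_\xi=I+\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix} \]
is conjugate to $T$ in $\mathrm{SL}_2(\Z)$. A computation gives $\tr(U_\xi^{\,b}A)=\tr A+b\det(\xi,A\xi)$ for $b\in\Z$. For $\xi_k=s^k(1,0)$ we have $\det(\xi_k,A\xi_k)=\pm cp^k$, because $s$ commutes with $A$.

We check that $\xi_k$ is primitive for $k\ge1$. The matrix $s$ is invertible modulo every prime other than $p$. Also $p\nmid\beta$, since otherwise $p^2\mid\det s$. The discriminant of $s$ is $\beta^2$ times that of $A$, so $p\nmid\tr s$. Modulo $p$ we have $s^k\equiv(\tr s)^{k-1}s$, so the second coordinate of $\xi_k$ is $(\tr s)^{k-1}\beta c\not\equiv0$.

Now write $a=\pm p^kj$ with $p\nmid j$ and the appropriate sign, and take $U=U_{\xi_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses pass to finite index subgroups, so it is enough to find one proper finite index subgroup with trace set $\tr(\Gamma)$. If $\Gamma$ is torsion-free, apply Theorem \ref{general} with $\Lambda=\Gamma$ and $N=N_*$, and use Lemma \ref{escape}.

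Suppose then that $\Gamma$ has torsion and is not cocompact. We may assume that it lies in $\mathrm{PGL}_2^+(\Q)$ and is commensurable with $\pslz$. Let $e_1,\ldots,e_r$ represent its elliptic conjugacy classes. Represent $e_i$ by an integer matrix $A_i$, so that its trace is $|\tr A_i|/\sqrt{\det A_i}$, and let $c_i$ be as in Lemma \ref{cusps}.

Choose a torsion-free finite index normal subgroup $\Lambda$ of $\Gamma$, contained in $\pslz$, whose number of cusps exceeds the order of every $e_i$. Put $m=[\Gamma:\Lambda]$, and choose $w\geq1$ such that $U^w\in\Lambda$ for every conjugate $U$ of $T$ in $\pslz$. Since $e_i^m=1$, we have in $H_1(\Lambda;\Z)$
\begin{equation}\label{cuspsum}
[(U^{wj}e_i)^m]=j\,v,\qquad v=\sum_{h=0}^{m-1}[e_i^hU^we_i^{-h}].
\end{equation}
The class $v$ is a sum of consistently oriented cusp classes which does not involve all the cusps, so $v\neq0$. Only finitely many classes $v$ arise as $i$ and $U$ vary. Choose $p$ as in Lemma \ref{cusps} such that all of them are non-zero modulo $p$.

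Let $M=w\prod|c_i|$. Let $N_1$ be a finite index normal subgroup of $\Gamma$ contained in $N_*$ and in the principal congruence subgroup of level $M$. Let $Y$ be the union of the cosets $eN_1$ over all $e\in\Gamma$ of finite order, including $e=1$. The closure of $Y$ in $\widehat\Gamma$ is open and invariant under conjugation, so it contains every solution of $x^m=1$ in $\widehat\Gamma$. By compactness, there is a finite index normal subgroup $N$ of $\Gamma$ such that $\gamma^m\in N$ implies $\gamma\in Y$. We may assume that $N\leq[\Lambda,\Lambda]\Lambda^p$.

By Theorem \ref{general}, it remains to show that every $\tau\in\tr(\Gamma)$ with $\tau\geq2$ is the trace of some $x\in\Gamma$ with $x^m\notin N$. By Lemma \ref{escape}, $\tau$ is the trace of some $\gamma\in\Gamma\setminus N_*$. If $\gamma^m\notin N$, we take $x=\gamma$.

Otherwise $\gamma\in Y\setminus N_1$, so after conjugation $\gamma\in e_iN_1$ for some $i$. Then $\gamma$ is represented by a matrix which is congruent to $A_i$ modulo $M$ and has the same determinant. Hence
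\[ \tau=|\tr A_i+wc_ia|/\sqrt{\det A_i} \]
for some integer $a$, and $a\neq0$ because $\tau\geq2$. Lemma \ref{cusps} gives an element $x=U^{wj}e_i$ of trace $\tau$ with $p\nmid j$. By \eqref{cuspsum}, $x^m$ is non-zero in $H_1(\Lambda;\F_p)$, so $x^m\notin N$.
\end{proof}

\noindent{\bf Remark.} In a cocompact group with torsion, Theorem \ref{general} and Lemma \ref{escape} still hold. What is missing is a substitute for Lemma \ref{cusps}: we cannot exclude that all the elements of some large trace are profinitely close to elliptic elements. For Kleinian groups the difficulty lies in Proposition \ref{character}. It can fail when the group contains $\Z^2$, and we do not know whether it holds for closed hyperbolic $3$--manifold groups. Also, unlike the method of \cite{Lakeland}, ours does not give a finitely generated subgroup of infinite index with the same trace set.

\medskip
\noindent{\bf Question.} Does Theorem \ref{main} hold for the $(2,3,7)$ triangle group? Does it hold for all arithmetic Kleinian groups?

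\section{The modular group}\label{modular}

Throughout this section $\Gamma=\pslz$, and
\[ C_t=T^tS=\begin{pmatrix}t&-1\\1&0\end{pmatrix}. \]
We will need subgroups that contain every conjugate of $T^n$. We therefore work in the quotient $\Delta_n$ of $\Gamma$ by the normal closure of $T^n$, for $n\geq7$. A bar denotes the image in $\Delta_n$.

The group $\Delta_n$ is the $(2,3,n)$ triangle group. Realize it in $\pslr$ with $\bar S=S$, and with $\bar T$ a rotation through $2\pi/n$ about a point on the imaginary axis above $i$. Then $\bar\gamma\to\gamma$ as $n\to\infty$, for each $\gamma\in\Gamma$. The Cayley--Hamilton theorem gives
\begin{equation}\label{sine}
|\tr\bar C_t|=\frac{\sin(t\pi/n)}{\sin(\pi/n)}\qquad(0\leq t\leq n/2).
\end{equation}
Thus $\bar C_0$, $\bar C_1$ and $\bar C_2$ are elliptic, of orders $2$, $3$ and $n$. For $3\leq t\leq n/2$, the element $\bar C_t$ is hyperbolic, with trace at least $\max(2t/\pi,\,2.2)$.

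\begin{lemma}\label{lift}
Let $F\subset\N_0$ be finite. There is $L>0$ such that the following holds for all large $n$. If $\beta\in\Gamma$ is hyperbolic with trace in $F$, then $\bar\beta$ is hyperbolic with translation length at most $L$. If moreover $\bar\beta=\bar\delta^k$, where $\delta$ is a conjugate of $C_t$ and $0\leq t\leq n/2$, then $\beta$ is conjugate to $\delta^k$ by an element of the kernel of $\Gamma\to\Delta_n$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $F$ alone. We have $\beta=h\gamma h^{-1}$ with $\gamma$ in a fixed finite set, and $\bar\gamma\to\gamma$. This gives the first assertion.

Let $\delta=gC_tg^{-1}$. By \eqref{sine}, $t\geq3$, and $t$ and $|k|$ are bounded. The element $\bar g^{-1}\bar h$ carries the axis of $\bar\gamma$ to that of $\bar C_t$, and both axes pass at a bounded distance from $o=2i$. So for some $j$, the element $\bar a=\bar C_t^{\,j}\bar g^{-1}\bar h$ moves $o$ a bounded distance.

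The Dirichlet domain of $\Delta_n$ at $o$ is a union of two $(2,3,n)$ triangles. Its side pairings are $\bar S$ and $\bar T^{\pm1}$, and it contains a ball about $o$ of fixed radius. Any tile meeting the segment from $o$ to $\bar ao$ has its center at a bounded distance from $o$, so the number of such tiles is bounded. Hence $\bar a=\bar b$ for some $b$ in a fixed finite subset of $\Gamma$.

Now $b\gamma b^{-1}C_t^{-k}$ lies in a fixed finite set and is trivial in $\Delta_n$. For large $n$ it is therefore trivial in $\Gamma$. The element $gC_t^{-j}bh^{-1}$ lies in the kernel and conjugates $\beta$ to $\delta^k$.
\end{proof}

The next lemma refines the combination and separability argument of \cite{Lakeland}.

\begin{lemma}\label{combine}
Let $\Delta$ be a cocompact Fuchsian group, let $c_1,\ldots,c_k$ be non-trivial elements, and let $L>0$. There are conjugates $d_i$ of the $c_i$, and finite index subgroups $\Theta_1\leq\Theta_0$ of $\Delta$ containing all the $d_i$, such that:
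\begin{itemize}
\item[(a)] each hyperbolic element of $\Theta_1$ with translation length at most $L$ is conjugate in $\Theta_0$ to a power of some $d_i$;
\item[(b)] some homomorphism $\Theta_0\to\langle d_1\rangle*\cdots*\langle d_k\rangle$ sends each $d_i$ to a conjugate of itself;
\item[(c)] if $c_i$ is elliptic, then $\Hyp/\Theta_0$ has at least two cone points of the same order as $c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
First enlarge $\langle c_i\rangle$ to a free product $G_i=\langle c_i\rangle*\langle c_i'\rangle$ in $\Delta$. If $c_i$ is elliptic, let $c_i'$ be a conjugate of $c_i$ with a distant fixed point. If $c_i$ is hyperbolic, let $c_i'$ be a high power of a hyperbolic element having one fixed point in each of the two ideal arcs of a fundamental strip for $\langle c_i\rangle$.

Let $B_i$ be the closed unit neighborhood of the convex hull of the limit set of $G_i$. Then $B_i/G_i$ is either a disc with two cone points of the order of $c_i$, or a one-holed torus on which $c_i,c_i'$ are standard generators. In both cases there is a retraction $G_i\to\langle c_i\rangle$ which kills the boundary curve.

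Choose a half-plane $P_i$ disjoint from $B_i$ and from its own translates by the non-trivial elements of $G_i$. The limit set of $\Delta$ is the whole circle, so after conjugating the $G_i$ we may assume that the complements of the $P_i$ are pairwise more than $L$ apart. Let $d_i$ be the resulting conjugate of $c_i$. By Klein combination, the $G_i$ generate their free product $G$, and the $B_i/G_i$ embed disjointly in $\Hyp/G$. A cyclically reduced word of length at least two in the factors $G_i$ carries some $P_i$ into the complement of some $P_j$ with $j\neq i$. So it has translation length greater than $L$.

Let $B$ be the closed unit neighborhood of the convex hull of the limit set of $G$. As $B/G$ is compact, the elements $g\in\Delta$ with $gB\cap B\neq\emptyset$ form finitely many double cosets of $G$. By LERF, there is a finite index subgroup $\Theta_0\supset G$ which meets none of these except $G$ itself. Then $B/G$ embeds in $\Hyp/\Theta_0$, which gives (c). Collapsing the complement of the $B_i/G_i$ to a point, and applying the retractions, gives (b).

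Let $H=\langle d_1\rangle*\cdots*\langle d_k\rangle$, a free factor of $G$. Suppose that a hyperbolic element $\beta\in\Theta_0$ has a non-trivial power in $H$. Then its axis lies in $B$, so $\beta\in G$. Since free factors are malnormal, $\beta\in H$.

Let $N$ be a torsion-free normal subgroup of $\Theta_0$, of finite index $m$. Consider the hyperbolic elements of $\Theta_0$ which have translation length at most $L$ and are not conjugate in $\Theta_0$ into $H$. Their $m$th powers form finitely many conjugacy classes of $N$, and by the last paragraph none of these classes meets $H\cap N$. By the second separability theorem of Section \ref{prelims}, there is a finite index subgroup $N'\leq N$, normal in $\Theta_0$, such that $(H\cap N)N'$ also misses these classes.

Put $\Theta_1=HN'$. Since $\Theta_1\cap N=(H\cap N)N'$, the group $\Theta_1$ contains none of the elements considered. Finally, an element of $H$ with translation length at most $L$ is conjugate into some $\langle d_i\rangle$. This gives (a).
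\end{proof}

\begin{proof}[Proof of Theorem \ref{cofinite}]
The conditions are necessary, because a finite index subgroup contains parabolics and is closed under powers. Conversely, suppose that they hold. By Theorem \ref{main}, it suffices to find one finite index subgroup with trace set $\mathcal T$. Put $F=\N_0\setminus\mathcal T$, which we may assume to be non-empty, and $E=F\cup\{0,1\}$. Note that $2\notin E$.

\medskip
\noindent\emph{Step 1: two subgroups.} Take $L$ from Lemma \ref{lift}, and a prime $n>\max(6,2\max F)$ for which that lemma holds. Apply Lemma \ref{combine} in $\Delta_n$ to the elements $\bar C_t$ with $0\leq t<n/2$. Let $K_1\leq K_0$ be the preimages in $\Gamma$ of $\Theta_1\leq\Theta_0$, and let $\delta_t\in K_1$ be a conjugate of $C_t$ lifting the chosen conjugate of $\bar C_t$. The set $\mathcal U$ of all conjugates of $T^n$ lies in $K_1$. By (b), we have a homomorphism
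\[ r:K_0\to\langle\bar\delta_0\rangle*\langle\bar\delta_1\rangle*\cdots*\langle\bar\delta_{(n-1)/2}\rangle \]
which kills $\mathcal U$ and sends each $\delta_t$ to a conjugate of $\bar\delta_t$. By (c), $\Hyp/\Theta_0$ has at least two cone points of order $n$, so $K_0$ has at least two cusps.

By (a) and Lemma \ref{lift}, every hyperbolic $\beta\in K_1$ with trace in $F$ is conjugate in $K_0$ to some $\delta_t^k$, where $t\geq3$ and $0<|k|\leq\max F$. Here $t\in F$, since otherwise the hypothesis on $\mathcal T$ would put the trace of $\beta$ in $\mathcal T$.

\medskip
\noindent\emph{Step 2: a character.} The elements of $\mathcal U$ represent finitely many classes in $H_1(K_0;\Q)$, all non-zero since there are at least two cusps. Applying $r$ shows that none of these classes lies in the span of the $[\delta_t]$ with $3\leq t\in F$. So there is a homomorphism $\chi:K_0\to\Z$ which vanishes on $\delta_t$ for all $t\in E$ and is non-zero on every element of $\mathcal U$.

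Choose a prime $p>n$ as in Lemma \ref{cusps} for the matrices $C_t$, $t\in E$, such that $p$ divides no value of $\chi$ on $\mathcal U$. Let $\chi':K_0\to\Z/n$ be the composition of $r$ with the map which sends $\bar\delta_t$ to $0$ for $t\in E$ and to $1$ for $t\notin E$. Let $\zeta_p,\zeta_n$ be primitive roots of unity of orders $p$ and $n$, let $\mathcal O=\Z[\zeta_p,\zeta_n]$, and define
\[ \psi=\zeta_p^{\chi}\zeta_n^{\chi'}:K_0\to\mathcal O^\times. \]
Then $\psi$ is trivial on torsion elements and on $\delta_t$ for $t\in E$. Its values on $T^n$ and $\delta_2$ show that $\psi(K_1)$ is the full group of $pn$th roots of unity.

We claim that every $\tau\in\mathcal T$, other than possibly $0$ and $1$, is the trace of some $x\in K_1$ with $\psi(x)\neq1$. Write $\pm\tau=t+na$ with $0\leq t<n/2$. If $t\notin E$, then $T^{na}C_t=C_{t+na}$ is conjugate to $x=u^a\delta_t$ for some $u\in\mathcal U$, and $\chi'(x)=1$. If $t\in E$, then $a\neq0$, as $\tau\notin E$. In this case Lemma \ref{cusps}, with $w=n$, gives an element $x=u^j\delta_t$ of trace $\tau$ with $u\in\mathcal U$ and $p\nmid j$. Then $\chi(x)=j\chi(u)\not\equiv0\pmod p$. This proves the claim.

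\medskip
\noindent\emph{Step 3: affine lines.} Write $K_0$ as a free product of cyclic groups, of orders $2$, $3$ and $\infty$. For each $t\in F$ we choose a residue field $k_t$ of $\mathcal O$ and a cocycle $c_t:K_0\to k_t$ for $\psi$.

If $0\in F$, let $k_0$ have characteristic $2$, and let $c_0$ be $1$ on the generators of order $2$ and $0$ on the others. If $1\in F$, let $k_1$ have characteristic $3$, and let $c_1$ be $1$ on the generators of order $3$ and $0$ on the others. In these two cases, every element of $K_0$ with trace $t$ acts on $k_t$ as a non-trivial translation.

Now let $3\leq t\in F$, and let $\mathfrak p$ be a prime of $\mathcal O$ above $p$. Modulo $\mathfrak p$ we have $\zeta_p\equiv1$, so $\psi$ factors through $r$. Pull back by $r$ the cocycle with values in $\mathcal O/\mathfrak p$ which is $1$ on $\bar\delta_t$ and $0$ on the other factors. The result is non-zero on $\delta_t$. It vanishes on the generators of $K_0$ of order $2$ or $3$, since these act by translations and $p>3$. Lifting its values on the generators of infinite order gives a cocycle $c:K_0\to\mathcal O$ for $\psi$ with $c(\delta_t)\neq0$.

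Let $c_t$ be the reduction of $c$ to a residue field $k_t$ of characteristic greater than $p$ in which $c(\delta_t)$ is non-zero. We choose these characteristics to be distinct for distinct $t$. Then $\delta_t^k$ acts on $k_t$ as a non-trivial translation whenever $0<|k|\leq\max F$.

\medskip
\noindent\emph{Step 4: the subgroup.} The group $K_0$ acts on $\Omega=\prod_{t\in F}k_t$. The translations of $k_t$ induced by $K_1$ form an additive group which is non-zero, because of $\delta_t$, and is closed under multiplication by $\zeta_p$ and $\zeta_n$. So $K_1$ is transitive on each $k_t$. These sets have pairwise coprime sizes, so $K_1$ is transitive on $\Omega$. Let $K$ be a point stabilizer in $K_1$.

By Steps 1 and 3, an element of $K_1$ with trace in $F$ acts on some $k_t$ as a non-trivial translation. Hence $\tr(K)\subset\mathcal T$.

On the other hand, no $k_t$ has characteristic $p$ or $n$. So if $\psi(x)\neq1$, then $\psi(x)$ remains different from $1$ in every $k_t$, and $x$ has a fixed point in $\Omega$. By Step 2, $\tr(K)$ contains $\mathcal T\setminus\{0,1\}$. Finally, if $t\in\{0,1\}$ lies in $\mathcal T$, then $\delta_t$ has prime order not dividing $|\Omega|$, so it too has a fixed point. Therefore $\tr(K)=\mathcal T$.
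\end{proof}

\noindent{\bf Question.} What is the least index of a subgroup of $\pslz$ with trace set $\{2,3,4,\ldots\}$?

\end{document}
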